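\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On pruning and Sidorenko's inequality for reflection trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Szegedy that reflection trees
satisfy Sidorenko's inequality. We reflect the whole tree, which takes one
application of H\"older's inequality, and then delete the unwanted leaves.
The proof uses no entropy, no random walk and no reduction to regular graphs.
We also show that reflection trees containing a cycle are forcing.
\end{abstract}

\section{Introduction}

A basic question of extremal graph theory is how rare a graph $H$ can be in a
graph $G$ of given edge density. Frequency is measured by $t(H,G)$, the
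proportion of maps $V(H)\to V(G)$ that send edges to edges.

We work in the analytic setting. A \emph{kernel} is a bounded symmetric
measurable function $W:\Omega^2\to[0,\infty)$, where $(\Omega,\mu)$ is any
probability space. For independent random points $x_v\in\Omega$ put
\[
W_H=\prod_{uv\in E(H)}W(x_u,x_v),\qquad t(H,W)=\E(W_H).
\]
The adjacency matrix of $G$ gives back $t(H,G)$. A graph $H$ with $e(H)$ edges
is \emph{Sidorenko} if $t(H,W)\ge\E(W)^{e(H)}$ for every kernel $W$. Call $W$
\emph{normalized} if $\E(W)=1$. By homogeneity, $H$ is Sidorenko exactly when
$t(H,W)\ge1$ for all normalized $W$. If in addition equality holds only when
$W=1$ almost everywhere, then $H$ is \emph{forcing}.

Erd\H{o}s and Simonovits, and Sidorenko \cite{Sid}, conjectured that all
bipartite graphs are Sidorenko. A counterexample to this and to the forcing
conjecture was recently announced \cite{OAI}, but the inequality holds for
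large families. Conlon, Fox and Sudakov \cite{CFS} proved it for bipartite
graphs with a vertex adjacent to the whole opposite class. Li and Szegedy
\cite{LS} extended this to \emph{reflection trees}, which consist of a tree and
copies of some of its subtrees, each attached along an independent set
(Definition~\ref{def}). Our aim is a simpler proof of their main theorem.

\begin{theorem}[Li--Szegedy]\label{main}
Every reflection tree is Sidorenko.
\end{theorem}

The earlier proofs follow two routes. The first constructs a branching random
walk, checks that its marginals are consistent, and proves a stronger inequality
for it. This inequality is smoothness in \cite{LS}. It is an entropy bound in
the work of Conlon, Kim, Lee and Lee \cite{CKLL} and of Szegedy \cite{Sz}.
Proposition~3.1 of \cite{Sz} is the shortest earlier proof that we know; it
rests on relative entropy and iterated conditionally independent couplings.
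The second route is that of Coregliano and Razborov \cite{CR}, and it is the
closest to ours. They make the kernel exactly regular in five steps, recovering
a reduction due to Szegedy \cite{Sz2}. Pendant trees can then be ignored, and
they analyze a tree decomposition of $H$. These later works cover more graphs
than Theorem~\ref{main} does.

For Theorem~\ref{main} neither the random walk nor regularity is needed, and the
statement does not have to be strengthened. The difficulty comes from reflecting
\emph{different} subtrees. If every reflected copy is the \emph{whole} tree,
H\"older's inequality does the job in one line. This produces too many vertices,
but the surplus can be removed leaf by leaf, and a crude upper bound on degrees
shows that removing a leaf preserves the Sidorenko property. The same two steps
also prove the inequality for the tree itself. The individual tools are known
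and are credited where they appear. The simplification lies in the observation
that they suffice.

Sections~\ref{basics} and~\ref{rp} contain the complete proof. The last two
sections treat the other two results of \cite{LS}. The first of these was proved
there for the graphs of Conlon, Fox and Sudakov, and we obtain it for all
reflection trees.

\begin{theorem}\label{forcing}
Every reflection tree that contains a cycle is forcing.
\end{theorem}

\begin{theorem}[Li--Szegedy]\label{glue}
Identifying an edge of one Sidorenko graph with an edge of another, in either
direction, gives a Sidorenko graph.
\end{theorem}

Theorem~\ref{glue} is included for completeness. Our proof of it is a variant
of the original one, and we do not claim that it is simpler.

\section{Basic Tools}\label{basics}

Throughout, a quotient with denominator $0$ is taken to be $0$. We use
H\"older's inequality in the following form.

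\begin{lemma}[H\"older's inequality]\label{holder}
Let $f,s_1,\dots,s_m$ be non-negative random variables with $0<\E(f)<\infty$.
Suppose that each $s_i$ is positive a.e.\ on $\{f>0\}$ and that
$\E(f/s_i)\le1$. Then
\[
\E(fs_1\cdots s_m)\ge\E(f)^{m+1}.
\]
If equality holds, then each $s_i$ equals $\E(f)$ a.e.\ on $\{f>0\}$.
\end{lemma}

\begin{proof}
Let $c=\E(f)$. Almost everywhere on $\{f>0\}$, the numbers
$c^{-m}s_1\cdots s_m$, $c/s_1,\dots,c/s_m$ have product $1$. So their sum is at
least $m+1$, with equality only if all of them are $1$. Multiplying by $f$ and
integrating gives $c^{-m}\E(fs_1\cdots s_m)+mc\ge(m+1)c$.
\end{proof}

We write $\E_S$ for integration over the variables $x_v$ with $v\notin S$, and
$d(x)=\int W(x,y)\,d\mu(y)$ for the \emph{degree} of $x$. For any graph $F$ and
$S\subseteq V(F)$, Fubini's theorem shows that $s=\E_S(W_F)$ satisfies
\begin{equation}\label{fub}
s>0\ \text{ a.e.\ on }\{W_F>0\},\qquad \E(W_F/s)=\E(s/s)\le1 .
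\end{equation}
For example, when $F$ is an edge, the lemma gives
$\E\bigl(W(x,y)d(x)d(y)\bigr)\ge\E(W)^3$. This is a familiar proof that the
three-edge path is Sidorenko (see \cite[Chapter~5]{Zhao}), and it is the model
for Lemma~\ref{reflect}.

The second tool is the tensor power trick, used in this context by Sidorenko
\cite{Sid}. If $W$ is a normalized kernel, then so is
\[
(W\otimes W)\bigl((x,x'),(y,y')\bigr)=W(x,y)W(x',y'),
\]
and $t(H,W\otimes W)=t(H,W)^2$ for every $H$.

\begin{lemma}[Tensor power trick]\label{tensor}
Suppose that $\Phi(W\otimes W)=\Phi(W)^2$ and $\Phi(W)\ge c$ for all normalized
kernels $W$, where $c>0$ is a constant. Then $\Phi(W)\ge1$ for all of them.
\end{lemma}

\begin{proof}
Repeated squaring would take a value in $(0,1)$ below $c$.
\end{proof}

\section{Reflection and Pruning}\label{rp}

\begin{definition}[Reflection tree]\label{def}
Let $K$ be an induced subgraph of a graph and let $S\subseteq V(K)$ be
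independent. To \emph{reflect $K$ along $S$} is to add a new copy of $K$ and
identify each vertex of $S$ with its copy. A \emph{reflection tree} over a tree
$T$ is obtained from $T$ by reflecting subtrees $T_1,\dots,T_m$ of $T$ along
independent sets $S_i\subseteq V(T_i)$. Repetitions are allowed.
\end{definition}

Reflecting a path of length at least two along its ends gives an even cycle.
Reflecting substars of a star along their non-central vertices gives the graphs
of Conlon, Fox and Sudakov.

\begin{lemma}[Reflection]\label{reflect}
Let $F^+$ be obtained from a Sidorenko graph $F$ by reflecting the whole of $F$
along each of the independent sets $S_1,\dots,S_m$. Then $F^+$ is Sidorenko.
\end{lemma}

\begin{proof}
Let $W$ be normalized. The copies of $F$ are edge-disjoint, and integrating out
the new vertices of the $i$-th copy leaves $s_i=\E_{S_i}(W_F)$. By \eqref{fub}
and Lemma~\ref{holder},
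\[
t(F^+,W)=\E(W_Fs_1\cdots s_m)\ge t(F,W)^{m+1}\ge1.\qedhere
\]
\end{proof}

\begin{lemma}[Pruning]\label{prune}
Let $H$ be obtained from a Sidorenko graph $H^+$ by deleting a vertex of degree
one. Then $H$ is Sidorenko.
\end{lemma}

\begin{proof}
Let $W$ be normalized and put $h=(1+d)/2$, so that $h\ge1/2$ and $\E(h)=1$.
On the probability space $(\Omega,h\mu)$ consider the kernel
\[
U(x,y)=\frac{W(x,y)}{h(x)h(y)}.
\]
It is normalized, and its degrees are $d(x)/h(x)\le2$. Integrating out the leaf
therefore gives
\[
1\le t(H^+,U)\le2\,t(H,U)
=2\,\E\Bigl(W_H\prod_{v\in V(H)}h(x_v)^{1-\deg_Hv}\Bigr)
\le2\cdot4^{e(H)}\,t(H,W).
\]
In the last step an isolated vertex contributes $\E(h)=1$, and any other vertex
$v$ contributes at most $2^{\deg_Hv}$. Lemma~\ref{tensor} with
$\Phi=t(H,\cdot)$ removes the constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H$ be a reflection tree over $T$, and assume first that $T$ is Sidorenko.
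Reflect the whole of $T$ along $S_1,\dots,S_m$. The result is Sidorenko by
Lemma~\ref{reflect}. From the $i$-th copy of $T$ delete the vertices outside
$T_i$, in order of decreasing distance from $T_i$. None of them lies in $S_i$,
so each has degree one in the entire graph when it is deleted. Doing this for
every $i$ leaves $H$, which is Sidorenko by Lemma~\ref{prune}.

It remains to see that every tree $T$ is Sidorenko. This is trivial if
$e(T)\le1$. Otherwise take a leaf $\ell$, its neighbor $u$, and another neighbor
$w$ of $u$. Then $T$ is the reflection tree over $T-\ell$ obtained by reflecting
the edge $uw$ along $\{u\}$, so induction and the first paragraph apply.
\end{proof}

\noindent\textbf{Remark.}
Passing from $W$ to $U$ is the analytic form of splitting vertices of large
degree. The reduction to bounded maximum degree is due to Fox (see
\cite{KLL,CKLL}), and a similar change of measure is the first step of the
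regularization in \cite{CR}. As statements, Lemma~\ref{prune} is also a
consequence of that regularization, and Lemma~\ref{reflect} is also a consequence
of the entropy argument of Conlon and Lee \cite[Section~5.3]{CL}.

\section{Equality and Forcing}

Pruning loses track of equality. To recover it we borrow the tree density of
\cite{LS} and apply Lemma~\ref{holder} to it once. On the way this gives a second
proof of the inequality, which needs no tensor products.

Fix a normalized kernel $W$. For a tree $F$ with at least one edge put
\[
q_F=\prod_{v\in V(F)}d(x_v)^{\deg_Fv-1},\qquad f_F=W_F/q_F .
\]
By \eqref{fub} for a single edge, all the $d(x_v)$ with $v\in V(F)$ are positive
a.e.\ on $\{W_F>0\}$. This justifies the cancellations below.

\begin{lemma}[Marginals]\label{marg}
Let $T$ be a tree with at least one edge. Then $f_T$ is a probability density.
Its marginal on a subtree $F$ with at least one edge is $f_F$, and its marginal
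on a vertex $v$ is $d(x_v)$.
\end{lemma}

\begin{proof}
If $e(T)\ge2$ and $\ell$ is a leaf with neighbor $u$, then
$f_T=f_{T-\ell}\,W(x_u,x_\ell)/d(x_u)$, whose integral over $x_\ell$ is
$f_{T-\ell}$. Every $F$ is reached by such steps. For a single edge the function
is $W$, which has integral $1$ and marginals $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forcing}]
Let $H$ be as in Definition~\ref{def} and contain a cycle. We discard every
one-vertex $T_i$, as it adds at most an isolated vertex. Put
$s_i=\E_{S_i}(W_{T_i})$ and $r_i=s_i/q_{T_i}$. Then
\[
t(H,W)=\E(W_Ts_1\cdots s_m)=\E\Bigl(f_T\cdot q_T\prod_{i=1}^m q_{T_i}r_i\Bigr).
\]
Here $f_T$ is multiplied by a product of factors of the forms $d(x_v)$ and
$r_i$. By \eqref{fub} and Lemma~\ref{marg}, these are positive a.e.\ on
$\{f_T>0\}$ and satisfy
\[
\E\bigl(f_T/d(x_v)\bigr)=\E(d/d)\le1,\qquad
\E(f_T/r_i)=\E(f_{T_i}/r_i)=\E(W_{T_i}/s_i)\le1 .
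\]
Lemma~\ref{holder} gives $t(H,W)\ge1$.

Suppose that $t(H,W)=1$. Then every factor is $1$ a.e.\ on $\{f_T>0\}$. Since
$H$ is not a forest, some $S_i$ contains two vertices $u\ne v$. They are not
adjacent, so $T$ has a vertex $w$ of degree at least two, and $d(x_w)$ is one of
the factors. The marginal of $f_T$ on $w$ is $d$, so $d=1$ a.e.\ on $\{d>0\}$.
As $\E(d)=1$, we get $d=1$ a.e. It follows that $r_i=s_i$ is the marginal of
$f_T$ on $S_i$, and the same reasoning gives $s_i=1$ a.e. In particular the
marginal of $f_T$ on $\{u,v\}$ is $1$.

Let $A$ and $J$ be the integral operators on $L^2(\mu)$ with kernels $W$ and
$1$, and let $k$ be the length of the path from $u$ to $v$ in $T$. By
Lemma~\ref{marg} for this path, the marginal on $\{u,v\}$ is the kernel of $A^k$.
Thus $A^k=J$. Since $d=1$, we have $AJ=JA=J^2=J$, and so $(A-J)^k=A^k-J=0$.
A nilpotent self-adjoint operator is zero, hence $W=1$ a.e.
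\end{proof}

\section{Gluing of Edges}

The next lemma is the smoothness of edges from \cite{LS}. We follow the deletion
argument given there, with Lemma~\ref{tensor} in place of the law of large
numbers.

\begin{lemma}\label{edge}
Let $uv$ be an edge of a Sidorenko graph $F$, let $W$ be normalized, and put
$s(x_u,x_v)=\E_{\{u,v\}}(W_{F-uv})$. Then $\E(W\ln s)\ge0$.
\end{lemma}

\begin{proof}
Let $a=e(F)-1$. If $a=0$ then $s=1$, so assume $a\ge1$. Let $B$ be the set of
pairs $(x,y)$ for which both $s(x,y)$ and $s(y,x)$ are at most $2^{-a}$. Then
$U=W1_B$ is a kernel with $U\le W$, and
\[
\E(U)^{a+1}\le t(F,U)\le\E(Us)\le2^{-a}\,\E(U).
\]
Hence $\E(U)\le1/2$, and the symmetry of $W$ gives
$\E(W1_{\{s>2^{-a}\}})\ge1/4$.

For fixed $0<\alpha\le1$, the quantity $\Phi(W)=\E(Ws^\alpha)$ is therefore at
least $2^{-a\alpha-2}$. It is squared when $W$ is replaced by $W\otimes W$, so
it is at least $1$ by Lemma~\ref{tensor}. In other words,
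$\E\bigl(W(s^\alpha-1)/\alpha\bigr)\ge0$. As $\alpha\downarrow0$, the functions
$(s^\alpha-1)/\alpha$ decrease from the bounded function $s-1$ to $\ln s$, where
$\ln0=-\infty$. The lemma follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{glue}]
Let $H$ be the glued graph and let $W$ be normalized. Let $s_1,s_2$ be the
functions of Lemma~\ref{edge} for the two graphs, with the ends of the two edges
ordered as they are identified. Since $z\ge1+\ln z$,
\[
t(H,W)=\E(Ws_1s_2)\ge1+\E(W\ln s_1)+\E(W\ln s_2)\ge1.\qedhere
\]
\end{proof}

\end{document}
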